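\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{IntroThm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
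\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Real linear spaces on complete intersections of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that real forms of odd degree vanish on a common real subspace of
dimension $2k$ as soon as the complex dimension count leaves room for one more
form of the largest degree. This determines the number of variables in Birch's
theorem over $\R$, for subspaces of even dimension, within a factor of two in
all cases and asymptotically for each $k$. For every $k$, we also prove a square
root law for the signed count of real $(2k-1)$-planes on suitable complete
intersections of large codimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Birch's theorem \cite{Birch} asserts, in the real case, that forms of odd
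degrees $d_1,\ldots,d_r$ on $\R^n$ vanish on a common linear subspace of
prescribed dimension $l$, provided that $n$ is large enough. Over $\C$ the exact
threshold is known. By a theorem of Debarre--Manivel \cite{DM1}, every system of
these degrees vanishes on such a subspace if and only if the number of
parameters is at least the number of conditions:
\[
l(n-l)\ge\sum_j\binom{d_j+l-1}{d_j}.
\]
The problem of locating the real threshold has been studied by Debarre--Manivel
\cite{DM2}, Aron--H\'ajek \cite{AH} and Dol'nikov--Karasev \cite{DK}. For $r$
forms of degree $d$, the last of these papers gives the sufficient condition
$n-l\ge r\binom{d+l-1}{d}$, which misses the complex count by a factor of $l$.

For $l=2k$, the obstruction to the absence of real solutions is an Euler class,
which can be written as a product of linear forms in the Euler classes of $k$
plane bundles. When the number of parameters equals the number of conditions, it
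gives a signed count of the real projective $(2k-1)$-planes on the complete
intersection. For hypersurfaces, this count is non-zero and grows rapidly if
$k=1$, by Okonek--Teleman \cite{OT} and Finashin--Kharlamov \cite{FK1}, and if
$k=2$, by Finashin--Kharlamov \cite{FK2}. Its logarithm is asymptotic to half
that of the complex count for $k=1$, and this ``square root law'' is conjectured
for $k=2$ in \cite{FK2}. For $k\ge3$, that paper gives an integral formula and
leaves open the size of the count, and even its non-vanishing. The difficulty is
that the linear forms have coefficients of both signs. One can always exhibit an
extreme monomial of their product, but as a bound for the threshold this loses a
factor of the order of $\min(d,k)$.

Our aim is to control this cancellation for all $k$. For a sequence
$\mathbf d=(d_1,\ldots,d_r)$ of odd positive integers, let $b(\mathbf d,2k)$ be
the least $n$ such that any real forms of degrees $\mathbf d$ on $\R^n$ vanish
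on a common subspace of dimension $2k$. Put
\[
N_d=\binom{d+2k-1}{d},\qquad N_{\mathbf d}=N_{d_1}+\cdots+N_{d_r}.
\]
Let $\nu_d$ be the number of primitive vectors $\xi\in\Z^k$ for which
$\sum_i|\xi_i|$ is odd and lies between $3$ and $d$. We have
$\nu_d\le\min(N_d,(2d+1)^k)$.

\begin{IntroThm}[Existence, see Theorem~\ref{thm:Existence}]\label{Intro1}
Let $k\ge1$, let $d_1,\ldots,d_r$ be odd and let $d=\max_jd_j$. Then
\[
\left\lceil\frac{N_{\mathbf d}}{2k}\right\rceil\le b(\mathbf d,2k)-2k\le
\left\lceil\frac{N_{\mathbf d}+\nu_d}{2k}\right\rceil .
\]
\end{IntroThm}

The left-hand side is the complex threshold, and the right-hand side is never
more than twice as large. The error term $\nu_d$ does not depend on the number
of forms. For instance, the number of variables needed for $r$ quintics to
vanish on a six-dimensional subspace lies between $42r+6$ and $42r+28$, whereas
\cite{DK} gives $252r+6$. For fixed $k\ge2$ we obtain, uniformly in $r$ and
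$\mathbf d$,
\[
b(\mathbf d,2k)=\frac{N_{\mathbf d}}{2k}
+O_k\bigl(N_{\mathbf d}^{\,k/(2k-1)}\bigr).
\]

Our second result concerns the critical dimension itself. Take $r$ forms of
degree $d$ and suppose that $2k(n-2k)=rN_d$. A general real system then defines
a complete intersection in $\PP^{n-1}$ containing a finite number $C_r$ of
complex $(2k-1)$-planes. We let $E_r$ be the absolute value of the signed count
of the real ones (Definition~\ref{def:Count}), so that at least $E_r$ of these
planes are real.

\begin{IntroThm}[Abundance, see Theorem~\ref{thm:Abundance}]\label{Intro2}
Let $k\ge2$. There is a constant $c_k$ with the following property. For each odd
$d\ge3$ there is an infinite set $S$ of positive integers with bounded gaps,
such that $E_r$ is defined and non-zero for $r\in S$, and the limit
\[
\gamma=\lim_{r\to\infty,\ r\in S}\frac{\log E_r}{\log C_r}
\]
exists, is positive, and satisfies
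$\frac12-\frac{c_k}{\log d}\le\gamma\le\frac12$.
\end{IntroThm}

These results have two limitations. We do not settle the question of \cite{FK2}
for a single hypersurface in exactly the critical dimension:
Theorem~\ref{Intro1} needs a few more variables, and Theorem~\ref{Intro2} needs
many equations. Also, for subspaces of odd dimension we obtain only what follows
by rounding to an even dimension, as in Corollary~\ref{cor:Index}.

In \S\ref{sec:Background} we collect what we need about constant terms,
logarithmic forms and Euler classes. The central point of the paper is
Proposition~\ref{prop:Exchange} in \S\ref{sec:Monomials}. It says that a lattice
point in the Newton polytope of a product of linear forms becomes the exponent
of an actual monomial after at most $k-1$ distinct factors are exchanged for
variables. We deduce Theorem~\ref{Intro1} in \S\ref{sec:Existence}. In
\S\ref{sec:Small} we show that the Laurent polynomial attached to the Euler
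class is a fibration over a very large punctured disc, and in
\S\ref{sec:Abundance} we use this to prove Theorem~\ref{Intro2}.

\section{Background and notation}\label{sec:Background}

\subsection{Constant terms}
We write $x=(x_1,\ldots,x_k)$ and $\la\xi,x\ra=\sum_i\xi_ix_i$. For a Laurent
polynomial $F$, let $\CT(F)$ be its constant term and let $\Newt(F)$ be its
Newton polytope, the convex hull of the exponents occurring in $F$.

Suppose that $k\ge2$. Let $\TT\subset\PP^{k-1}(\C)$ be the complement of the
coordinate hyperplanes, and let $T\subset\TT$ be the compact torus
$|x_1|=\cdots=|x_k|$. The regular functions on $\TT$ are the Laurent polynomials
that are homogeneous of degree zero. For such an $F$ we have
\begin{equation}\label{eqn:CT}
\CT(F)=\int_TF\omega,\qquad
\omega:=(2\pi i)^{1-k}\dlog(x_1/x_k)\wedge\cdots\wedge\dlog(x_{k-1}/x_k).
\end{equation}

\begin{theorem}[Duistermaat--van der Kallen \cite{DvdK}]\label{thm:DvdK}
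Let $F$ be a Laurent polynomial over $\C$ with $0\in\Newt(F)$. Then
$\CT(F^s)\neq0$ for some $s\ge1$.
\end{theorem}

\subsection{Logarithmic forms}\label{sec:Log}
Let $k\ge2$, and let $\sA$ be a finite set of pairwise non-proportional linear
forms on $\C^k$ containing $x_1,\ldots,x_k$. Let $U\subset\TT$ be the complement
of the corresponding hyperplanes. By resolution of singularities there is a
birational morphism $\pi\colon Y\to\PP^{k-1}$, with $Y$ smooth and projective,
such that $\pi$ is an isomorphism over $U$ and $D:=Y\setminus U$ is a divisor
with simple normal crossings. The following observation is due to
Esnault--Schechtman--Viehweg \cite{ESV}.

\begin{lemma}\label{lem:ESV}
1. $H^q(Y,\Omega^p_Y(\log D))=0$ for all $p$ and all $q>0$.\\[2pt]
2. Each element of $H^0(Y,\Omega^{k-1}_Y(\log D))$ is a linear combination of
forms
\[
\frac{x_1\cdots x_{k-1}}{g_1\cdots g_{k-1}}\,\omega,
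\]
where $g_1,\ldots,g_{k-1}$ are distinct elements of $\sA\setminus\{x_k\}$.
\end{lemma}

\begin{proof}
By Deligne \cite[3.2.13]{DeligneHodge}, the spectral sequence
$H^q(Y,\Omega^p_Y(\log D))\Rightarrow H^{p+q}(U,\C)$ degenerates at $E_1$. In
particular, $H^0(Y,\Omega^p_Y(\log D))$ injects into $H^p(U,\C)$. By Brieskorn
\cite{Brieskorn}, the ring $H^*(U,\C)$ is generated by the forms $\dlog(g/x_k)$,
$g\in\sA$, and these have logarithmic poles along $D$. Thus the injection is
onto, which proves (1), and $H^0(Y,\Omega_Y^{k-1}(\log D))$ is spanned by the
products $\bigwedge_j\dlog(g_j/x_k)$. Such a product is zero unless the $g_j$
are distinct and different from $x_k$. In the chart $x_k=1$ it is a constant
multiple of $dx_1\wedge\cdots\wedge dx_{k-1}/(g_1\cdots g_{k-1})$, which
gives~(2).
\end{proof}

\subsection{Euler classes}\label{sec:Euler}
Let $k\ge1$ and let $d$ be odd. Let $M_d$ be the set of pairs
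$(a,b)\in\Z_{\ge0}^k\times\Z_{\ge0}^k$ with $|a|+|b|=d$, where $|a|=\sum_ia_i$.
This set has $N_d$ elements. We call the vectors $a-b$ the {\em weights}. They
are exactly the $\xi\in\Z^k$ with $\sum_i|\xi_i|$ odd and at most $d$. In
particular, the basis vectors $e_i$ are weights, $0$ is not, and $\nu_d\le N_d$.
Define
\[
f_d=\prod_{\substack{(a,b)\in M_d\\ |a|>|b|}}\la a-b,x\ra,\qquad
\Delta=\prod_{i<j}(x_i^2-x_j^2).
\]
The polynomial $f_d$ is symmetric, of degree $N_d/2$, with integer coefficients.

Take $n>2k$ and let $Q$ be the manifold of oriented planes in $\R^n$. This is a
smooth complex quadric of dimension $n-2$, and the Euler class of its
tautological bundle is, up to sign, the hyperplane class. On $Q^k$ we have the
tautological plane bundles $L_1,\ldots,L_k$, whose Euler classes we denote by
$x_1,\ldots,x_k$. For $g\in\Q[x]$ homogeneous of degree $k(n-2)$, it follows
that
\begin{equation}\label{eqn:Quadric}
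\int_{Q^k}g=\pm2^k\cdot\bigl(\text{coefficient of }(x_1\cdots x_k)^{n-2}
\text{ in }g\bigr).
\end{equation}

Put $L=L_1\oplus\cdots\oplus L_k$. The bundle $\Sym^dL^*$ comes from a real
representation of $SO(2)^k$ whose complexification has the characters $a-b$,
$(a,b)\in M_d$. None of these is trivial, so the bundle is a sum of orientable
plane bundles, one for each pair $\{(a,b),(b,a)\}$. Similarly, $L_i\otimes L_j$
has the characters $\pm e_i\pm e_j$. Thus
\begin{equation}\label{eqn:EulerClasses}
e(\Sym^dL^*)=\pm f_d,\qquad
e\Bigl(\bigoplus_{i<j}L_i^*\otimes L_j^*\Bigr)=\pm\Delta.
\end{equation}
The inner product of $\R^n$ defines a section $\sigma$ of the second bundle. Its
zero set $\sF\subset Q^k$ consists of the $k$-tuples of mutually orthogonal
planes.

\begin{lemma}\label{lem:Criterion}
Let $n>2k$, and suppose that some monomial dividing $(x_1\cdots x_k)^{n-2}$
occurs in $\Delta f_{d_1}\cdots f_{d_r}$. Then any real forms of degrees
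$d_1,\ldots,d_r$ on $\R^n$ vanish on a common subspace of dimension $2k$.
\end{lemma}

\begin{proof}
Pulling back the forms by the sum map $L\to\R^n$ gives a section $\tau$ of
$\bigoplus_j\Sym^{d_j}L^*$. By \eqref{eqn:EulerClasses}, the pair
$(\sigma,\tau)$ is a section of a bundle with Euler class
$\pm\Delta f_{d_1}\cdots f_{d_r}$. Multiplying by the complementary monomial and
using \eqref{eqn:Quadric}, we see that this class is non-zero. Hence
$(\sigma,\tau)$ has a zero. At this point the $k$ planes are orthogonal, and the
forms vanish on their sum.
\end{proof}

Now let $\Gr$ be the Grassmannian of $2k$-dimensional subspaces of $\R^n$, with
tautological bundle $\mathcal S$, and let $V=(\Sym^d\mathcal S^*)^{\oplus r}$.
Suppose that $m:=rN_d/2k$ is an integer and that $n=2k+m$, so the rank of $V$ is
$\dim\Gr$. We have $w_1(V)=dm\cdot w_1(\mathcal S)$ and
$w_1(\Gr)=n\cdot w_1(\mathcal S)$. These are equal, so $V$ has an Euler number,
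well defined up to sign.

\begin{definition}\label{def:Count}
For $r$ as above, $E_r$ is the absolute value of the Euler number of $V$, and
$C_r$ is the top Chern number of the corresponding bundle on the complex
Grassmannian.
\end{definition}

The sections coming from $r$-tuples of forms span each fiber of $V$, so a
general one is transverse to the zero section, and likewise over $\C$. A general
real system thus vanishes on exactly $C_r$ complex subspaces of dimension $2k$,
and on at least $E_r$ real ones. For $r=1$, the next formula is the Cauchy
integral of \cite{FK2}.

\begin{lemma}\label{lem:Formula}
Let $J=\prod_{i\neq j}(1-x_i^2/x_j^2)$. Then
\[
k!\,E_r=\bigl|\CT\bigl(J\cdot f_d^{\,r}\cdot(x_1\cdots x_k)^{-m}\bigr)\bigr|.
\]
\end{lemma}

\begin{proof}
The section $\sigma$ is transverse to zero. Indeed, at a point of $\sF$, the
tangent directions $\Hom(L_j,L_i)$ map isomorphically onto the summand
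$L_i^*\otimes L_j^*$. The manifold $\sF=O(n)/(SO(2)^k\times O(n-2k))$ is
connected, since $n>2k$. Taking the sum of the planes defines a fiber bundle
$q\colon\sF\to\Gr$ with $q^*\mathcal S=L$. Its fiber $O(2k)/SO(2)^k$ has Euler
characteristic $2^kk!$, and its vertical tangent bundle is
$T_q=\bigoplus_{i<j}L_i\otimes L_j$. The Euler number of $q^*V\oplus T_q$ is the
Euler number of $V$ times the Euler characteristic of the fiber, so
\[
2^kk!\,E_r=\Bigl|\int_\sF f_d^{\,r}\Delta\Bigr|
=\Bigl|\int_{Q^k}f_d^{\,r}\Delta^2\Bigr|.
\]
Now apply \eqref{eqn:Quadric}, noting that $n-2=m+2(k-1)$ and that
$\Delta^2=\pm(x_1\cdots x_k)^{2(k-1)}J$.
\end{proof}

\section{Monomials in a product of linear forms}\label{sec:Monomials}

In this section $k\ge2$, and linear forms are non-zero, with arbitrary complex
coefficients. Given a product $P$ of linear forms, we let $\sA(P)$ consist of
$x_1,\ldots,x_k$ together with one representative of each remaining
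proportionality class of linear factors of $P$.

\begin{proposition}\label{prop:Exchange}
Let $P\in\C[x_1,\ldots,x_k]$ be a product of linear forms and let
$\alpha\in\Z^k\cap\Newt(P)$. Then there are distinct
$g_1,\ldots,g_{k-1}\in\sA(P)\setminus\{x_k\}$ such that $x^\alpha$ occurs in the
polynomial
\[
P\cdot\frac{x_1\cdots x_{k-1}}{g_1\cdots g_{k-1}}.
\]
\end{proposition}

\begin{remark}
Theorem~\ref{thm:DvdK} shows that $x^{s\alpha}$ occurs in $P^s$ for some $s$,
over which we have no useful control. We pass from $P^s$ back to $P$ by reducing
the order of poles in a de Rham complex. This reduction goes back to Deligne
\cite{DeligneDE}. Esnault--Schechtman--Viehweg \cite{ESV} combined it with
Lemma~\ref{lem:ESV} to compute the cohomology of local systems on $U$, under a
non-resonance condition on the residues. Here all residues are integers, and we
impose no such condition. Instead we change the complex only along the poles of
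$P/x^\alpha$ and retain its zeros, which is what allows us to integrate over $T$
at the end.
\end{remark}

We postpone the proof and first draw the consequence that we need.

\begin{corollary}\label{cor:Monomial}
Let $P$ and $R$ be products of linear forms. Suppose that each linear factor of
$P$ either is proportional to a variable or divides $R$. Then for each
$\alpha\in\Z^k\cap\Newt(PR)$, some monomial dividing $x^\alpha$ occurs in $P$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:Exchange} to $PR$. The forms $g_j$ are pairwise
non-proportional, and each of them either is one of $x_1,\ldots,x_{k-1}$ or
divides $R$. Thus $R':=R\,x_1\cdots x_{k-1}/(g_1\cdots g_{k-1})$ is a
polynomial. As $x^\alpha$ occurs in $PR'$, it is divisible by a monomial of $P$.
\end{proof}

\begin{remark}
The factor $R$ cannot be omitted. For $P=R=\prod_{i<j}(x_i-x_j)$, the corollary
yields a monomial of $P$ with all exponents at most $k-1$. This is best
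possible, although the average exponent is $(k-1)/2$. Bounds with this factor of
two have been proposed in combinatorics, notably in Kahn's conjecture on the
permanent rank (see \cite{Yu}) and in a conjecture of Anholcer et al.\
\cite{AT}, who prove such a bound after permuting the coefficients within each
factor. Our argument is confined to characteristic zero, and we use it here only
for Euler classes.
\end{remark}

For the proof of Proposition~\ref{prop:Exchange}, take $\sA=\sA(P)$, and let
$U$, $\pi\colon Y\to\PP^{k-1}$ and $D=\sum_iD_i$ be as in \S\ref{sec:Log}. For a
divisor $B=\sum_ib_iD_i$, let
\[
\sK^\bullet(B)=\Omega_Y^\bullet(\log D)\otimes\sO_Y(B).
\]
This is a subcomplex of the complex of rational differential forms on $Y$, with
the usual exterior derivative.

\begin{lemma}\label{lem:Poles}
If $b_i\neq0$, then the inclusion $\sK^\bullet(B-D_i)\subset\sK^\bullet(B)$ is a
quasi-isomorphism.
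\end{lemma}

\begin{proof}
The question is local near a point of $D_i$. Choose local coordinates in which
$D$ is a union of coordinate hyperplanes and $D_i$ is given by $z=0$. Let
$\iota$ be contraction with $z\,\partial/\partial z$. It preserves both
complexes, so the Lie derivative $d\iota+\iota d$ is null-homotopic on the
quotient. The standard local basis of $\Omega_Y^\bullet(\log D)$ is killed by
this Lie derivative, and $z\,\partial/\partial z$ maps $\sO_Y$ into $z\sO_Y$.
Hence the Lie derivative acts on the quotient as multiplication by $-b_i$, and
the quotient is acyclic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Exchange}]
Put $F=P/x^\alpha$. This is a regular function on $\TT$ with zero set
$\TT\setminus U$, and $0\in\Newt(F)$. By Theorem~\ref{thm:DvdK} we may fix
$s\ge1$ with $\CT(F^s)\neq0$. Write the divisor of $F$ on $Y$ as $Z-W$, where
$Z$ and $W$ are effective and have no common component. Both are supported
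on~$D$.

The terms of the complex $\sK^\bullet(W-Z)$ are the sheaves
$F\cdot\Omega^p_Y(\log D)$, which have no higher cohomology by
Lemma~\ref{lem:ESV}(1). Therefore the natural map
\[
F\cdot H^0(Y,\Omega_Y^{k-1}(\log D))\longrightarrow
\HH^{k-1}(Y,\sK^\bullet(W-Z))
\]
is onto. We can pass from $W-Z$ to $sW-Z$ by adding components of $W$ one at a
time, and at each step the coefficient of the added component is positive. By
Lemma~\ref{lem:Poles},
\[
\HH^{k-1}(Y,\sK^\bullet(W-Z))\longrightarrow\HH^{k-1}(Y,\sK^\bullet(sW-Z))
\]
is an isomorphism. The form $F^s\omega$ is a global section of
$\sK^{k-1}(sW-sZ)\subset\sK^{k-1}(sW-Z)$, and being of top degree it defines a
class in the last group. Consequently, there is an
$\eta\in H^0(Y,\Omega_Y^{k-1}(\log D))$ with
\begin{equation}\label{eqn:SameClass}
[F^s\omega]=[F\eta]\quad\text{in }\HH^{k-1}(Y,\sK^\bullet(sW-Z)).
\end{equation}
By Lemma~\ref{lem:ESV}(2), $F\eta$ is a linear combination of the forms
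\begin{equation}\label{eqn:Forms}
x^{-\alpha}P\cdot\frac{x_1\cdots x_{k-1}}{g_1\cdots g_{k-1}}\,\omega,
\end{equation}
with the $g_j$ as in the statement. In particular, $F\eta$ is regular on $\TT$.

We now restrict to $Y_0=\pi^{-1}(\TT)$. The divisor $W$ does not meet $Y_0$, and
$F$ vanishes on $D\cap Y_0$, so $Z\ge D$ on $Y_0$. This gives inclusions of
complexes
\[
\sK^\bullet(sW-Z)|_{Y_0}\subset\sK^\bullet(-D)|_{Y_0}\subset
\Omega^\bullet_{Y_0}.
\]
Thus \eqref{eqn:SameClass} shows that $F^s\omega$ and $F\eta$ have the same
class in $H^{k-1}(Y_0,\C)$. The map $\pi\colon Y_0\to\TT$ is a proper map of
degree one between oriented manifolds, so $\pi^*$ is injective on cohomology.
The two forms therefore have the same class in $H^{k-1}(\TT,\C)$, and
\[
\int_TF\eta=\int_TF^s\omega=\CT(F^s)\neq0.
\]
Hence one of the forms \eqref{eqn:Forms} has non-zero integral over $T$. By
\eqref{eqn:CT}, this integral is the coefficient in question.
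\end{proof}

\section{Existence of real linear spaces}\label{sec:Existence}

\begin{theorem}[Existence]\label{thm:Existence}
Let $k\ge1$, let $d_1,\ldots,d_r$ be odd positive integers and let
$d=\max_jd_j$.\\[2pt]
1. If $2k(n-2k)\ge N_{\mathbf d}+\nu_d$, then any real forms of degrees
$d_1,\ldots,d_r$ on $\R^n$ vanish on a common subspace of dimension $2k$.\\[2pt]
2. If $2k(n-2k)<N_{\mathbf d}$, then there are such forms that do not.
\end{theorem}

\begin{proof}
For (2), we may assume that $n\ge2k$. The pairs consisting of a subspace and a
system vanishing on it form a vector bundle over the Grassmannian. The dimension
of its total space is that of the space of systems plus
$2k(n-2k)-N_{\mathbf d}$, so it does not map onto the space of systems.

For (1), the hypothesis implies that $n>2k$. We verify the condition of
Lemma~\ref{lem:Criterion} for $P=\Delta f_{d_1}\cdots f_{d_r}$. If $k=1$, then
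$P$ is a non-zero multiple of $x_1^{N_{\mathbf d}/2}$, and
$N_{\mathbf d}/2\le n-2$. Suppose that $k\ge2$.

Let $R_0$ be the product of the forms $\la\xi,x\ra$, where $\xi$ runs over the
primitive vectors with $\sum_i\xi_i>0$ and with $\sum_i|\xi_i|$ odd and between
$3$ and $d$. This is a symmetric polynomial of degree $\nu_d/2$. A weight
divided by the greatest common divisor of its entries is again a weight. Hence
each linear factor of $f_{d_j}$ either is proportional to a variable or divides
$R_0$. By hypothesis,
\[
\deg(P\Delta R_0)=\frac{N_{\mathbf d}+\nu_d}{2}+2k(k-1)
\le k(n-2k)+2k(k-1)=k(n-2).
\]
We may thus choose $e\ge0$ such that $PR$ has degree $k(n-2)$, where
\[
R:=\Delta\cdot R_0\cdot(x_1+\cdots+x_k)^e.
\]
The polynomial $PR$ is symmetric, since $\Delta$ occurs in it twice. Averaging
any one of its exponents over the symmetric group shows that
$\alpha=(n-2,\ldots,n-2)$ lies in $\Newt(PR)$. By Corollary~\ref{cor:Monomial},
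a monomial dividing $x^\alpha$ occurs in $P$, as required.
\end{proof}

By the Tarski--Seidenberg principle, the theorem holds over every real closed
field. We can also read it as a comparison between real and complex subspaces in
a fixed number of variables.

\begin{corollary}\label{cor:Index}
Let $d\ge3$ be odd, and suppose that every system of $r$ forms of degree $d$ on
$\C^n$ vanishes on a subspace of dimension $l\ge1$. Then every system of $r$
real forms of degree $d$ on $\R^n$ vanishes on a real subspace of dimension
greater than
\[
(1+1/r)^{-1/(d-1)}\cdot l-3.
\]
\end{corollary}

\begin{proof}
Put $\phi(l)=\frac1l\binom{d+l-1}{d}=(l+1)\cdots(l+d-1)/d!$ and
$\theta=(1+1/r)^{-1/(d-1)}$. The dimension count used for
Theorem~\ref{thm:Existence}(2), carried out over $\C$, gives $n\ge l+r\phi(l)$.
Let $l'$ be the largest even integer with $l'+d-1\le\theta(l+d-1)$. Since
$(d-1)(1-\theta)\le\log2<1$, we have $l>l'>\theta l-3$. If $l'\le0$, there is
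nothing to prove. Otherwise
\[
\frac{\phi(l')}{\phi(l)}\le\Bigl(\frac{l'+d-1}{l+d-1}\Bigr)^{d-1}
\le\frac r{r+1},
\]
so $n\ge l'+(r+1)\phi(l')$. As $\nu_d\le N_d$, Theorem~\ref{thm:Existence}(1)
applies with $2k=l'$.
\end{proof}

\section{Small values of the Euler class}\label{sec:Small}

For the rest of the paper we fix $k\ge2$ and an odd $d\ge3$, and write $N=N_d$
and $f=f_d$. The integers $r$ with $2k\mid rN$ are the multiples of
$r_0=2k/\gcd(2k,N)$. We study the regular function
\[
G=f^{r_0}\cdot(x_1\cdots x_k)^{-r_0N/2k}\colon\TT\to\C.
\]

\begin{proposition}\label{prop:Fibration}
There is a constant $c_k$, depending only on $k$, such that for $d\ge4k^2$ the
map $G$ is a locally trivial fibration over the punctured disc
\[
0<|u|<\lambda^{r_0},\qquad\lambda:=d^{N/2}e^{-c_kN}.
\]
\end{proposition}

The proof rests on two estimates, one away from the hyperplanes
$\la\xi,x\ra=0$ and one near them. We write $\|\cdot\|$ for the Hermitian norm
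on $\C^k$, and put
\[
H=4N(kd)^k,\qquad\delta=H^{-k}.
\]
Since $N\le(d+1)^{2k}$, we have $\log(1/\delta)=O_k(\log d)$.

Given an index $i$, we partition $M_d$ into {\em $i$-strings} by fixing $a_j$
and $b_j$ for all $j\neq i$. Along an $i$-string, the weight $a-b$ runs through
an arithmetic progression with difference $2e_i$ and at most $d+1$ terms. The
number of $i$-strings is
\begin{equation}\label{eqn:Strings}
N'=\binom{d+2k-2}{d}=\frac{2k-1}{d+2k-1}\,N\le\frac{2k}{d}\,N.
\end{equation}

\begin{lemma}\label{lem:Far}
There is a constant $c_k$ with the following property. If $\|x\|=1$ and
$|\la\xi,x\ra|>\delta$ for all weights $\xi$, then
$|f(x)|\ge d^{N/2}e^{-c_kN}$.
\end{lemma}

\begin{proof}
Choose $i$ with $|x_i|\ge k^{-1/2}$, and consider an $i$-string with $h$
elements. The numbers $\la a-b,x\ra$ along it form an arithmetic progression in
$\C$ with difference $2x_i$. Any $j+1$ of them have diameter at least $2j|x_i|$,
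so the $(j+1)$st smallest modulus is at least $j|x_i|$. The product of the
moduli is therefore at least
\[
\delta\,(h-1)!\,|x_i|^{h-1}\ge\frac{\delta}{d+1}
\Bigl(\frac{h}{e\sqrt k}\Bigr)^h.
\]
The product over all $i$-strings is $|f(x)|^2$. The lengths $h$ add up to $N$,
so $\sum h\log h\ge N\log(N/N')$ by convexity. Using \eqref{eqn:Strings}, we
find
\[
2\log|f(x)|\ge N\log\frac d{2k}-N\log(e\sqrt k)
-\frac{2kN}{d}\log\frac{d+1}{\delta}=N\log d-O_k(N).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Near}
Let $d\ge4k^2$. Suppose that $\|x\|=1$, that $f(x)\neq0$, and that
$|\la\xi,x\ra|\le\delta$ for some weight $\xi$. Then there is a $v\in\C^k$ such
that $|\la\xi,v\ra|\le|\la\xi,x\ra|$ for all weights $\xi$, and
$|\partial_v\log G(x)|\ge1/2$.
\end{lemma}

\begin{proof}
For $0\le j\le k$, let $A_j\subset\R^k$ be the span of the weights $\xi$ with
$|\la\xi,x\ra|\le H^{j-k}$. These are $k+1$ nested non-zero subspaces, so
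$A_j=A_{j+1}$ for some $j<k$. Put $A=A_j$ and $\epsilon=H^{j-k}\le1/H$, and let
$v$ be the orthogonal projection of $x$ to $A\otimes\C$. Then
\begin{equation}\label{eqn:Inside}
\la\xi,v\ra=\la\xi,x\ra\quad\text{for }\xi\in A.
\end{equation}

Choose a basis of $A$ consisting of weights with $|\la\xi,x\ra|\le\epsilon$. Its
Gram matrix is integral and positive definite, with trace at most $kd^2$. The
determinant is at least $1$, so the least eigenvalue is at least $(kd^2)^{1-k}$.
This gives
\[
\|v\|\le k^{k/2}d^{k-1}\epsilon<1.
\]
In particular $v\neq x$, so $A\neq\R^k$. A weight $\xi\notin A=A_{j+1}$
satisfies $|\la\xi,x\ra|>H\epsilon$ and $\|\xi\|\le d$, whence
\begin{equation}\label{eqn:Outside}
\Bigl|\frac{\la\xi,v\ra}{\la\xi,x\ra}\Bigr|\le\frac{k^{k/2}d^k}{H}\le\frac1{4N}.
\end{equation}
Together with \eqref{eqn:Inside}, this proves the first assertion.

Let $p$ be the number of linear factors of $f$, counted with multiplicity, whose
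weight lies in $A$. Let $q$ be the number of indices $i$ with $e_i\in A$. The
$e_i$ are weights, so \eqref{eqn:Inside} and \eqref{eqn:Outside} apply to each
term of
\[
\frac1{r_0}\,\partial_v\log G(x)=
\sum_{|a|>|b|}\frac{\la a-b,v\ra}{\la a-b,x\ra}
-\frac N{2k}\sum_i\frac{v_i}{x_i}.
\]
They show that this number differs from $p-qN/2k$ by at most $1/4$. It remains
to see that $|p-qN/2k|\ge1$. If $q=0$, this holds because $p\ge1$. Suppose that
$q\ge1$, and choose $i$ with $e_i\notin A$. Each $i$-string has at most one
element with weight in $A$. Hence $2p\le N'\le N/2k$, by \eqref{eqn:Strings} and
the hypothesis on $d$. As $N>d\ge4k$, we obtain $p-qN/2k\le-N/4k\le-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Fibration}]
Take $c_k$ from Lemma~\ref{lem:Far}. Let $U\subset\TT$ be the set where
$G\neq0$, and let $U'\subset U$ be the set where $|G|<\lambda^{r_0}$. The ratios
$g=\la\xi,x\ra/\la\xi',x\ra$, for pairs of weights $\xi,\xi'$, define a closed
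embedding of $U$ in a product of copies of $\C^*$.

Represent a point of $U'$ by a vector $x$ with $\|x\|=1$. Since all $|x_i|\le1$,
we have $|f(x)|^{r_0}\le|G(x)|<\lambda^{r_0}$. By Lemma~\ref{lem:Far}, the
hypothesis of Lemma~\ref{lem:Near} is satisfied. Rescaling the resulting vector,
we obtain a tangent vector $w$ at this point with
\begin{equation}\label{eqn:Field}
\dlog G(w)=1,\qquad|\dlog g(w)|<5\quad\text{for all the ratios }g.
\end{equation}
Such a vector extends to a local smooth vector field satisfying
\eqref{eqn:Field}. The conditions are convex, so a partition of unity gives a
smooth vector field $w$ satisfying \eqref{eqn:Field} on all of $U'$.

For $\zeta\in\C$, the flow of $\zeta w$ multiplies $G$ by $e^{\zeta t}$ in time
$t$, and changes each $\log|g|$ by at most $5|\zeta t|$. A trajectory thus stays
in a compact subset of $U$ for bounded time, and it exists as long as the value
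of $G$ stays in the punctured disc. For $u$ in this disc and $\zeta$ small, the
time-one flow of $\zeta w$ is a diffeomorphism
$G^{-1}(u)\to G^{-1}(e^\zeta u)$ depending smoothly on $\zeta$. This is the
desired local trivialization.
\end{proof}

\section{Abundance of real linear spaces}\label{sec:Abundance}

We retain the notation of \S\ref{sec:Small}. Theorem~\ref{Intro2} follows from
the next statement, with $\gamma=\log\Lambda/(N\log d)$.

\begin{theorem}[Abundance]\label{thm:Abundance}
Let $k\ge2$, let $d\ge3$ be odd, and let $r$ run over the positive multiples of
$r_0$. Put $\Lambda=\limsup_rE_r^{1/r}$.\\[2pt]
1. We have $\Lambda\ge d^k$, and there is an infinite set $S$ of multiples of
$r_0$, with bounded gaps, such that $E_r\neq0$ for $r\in S$ and
$E_r^{1/r}\to\Lambda$ as $r\to\infty$ in $S$.\\[2pt]
2. We have $d^{N/2}e^{-c_kN}\le\Lambda\le d^{N/2}$, with $c_k$ depending only on
$k$.\\[2pt]
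3. We have $C_r^{1/r}\to d^N$ as $r\to\infty$.
\end{theorem}

\begin{remark}
Bachmann--Wickelgren \cite{BW} show that the quadratically enriched count of
these linear spaces is determined by the complex count and the signed real
count. Its image in the Witt ring of the base field is $\pm E_r\la1\ra$. Thus
the theorem also estimates the Witt-valued count over any formally real field.
\end{remark}

The proof uses two familiar devices from the study of constant terms: reduction
modulo a large prime, as in \cite{EWZ}, and analytic continuation of the
generating function, as in \cite{DvdK}. What turns them into a quantitative
bound is Proposition~\ref{prop:Fibration}.

\begin{proof}[Proof of Theorem~\ref{thm:Abundance}]
Put $a_s=\CT(JG^s)\in\Z$ and $\rho=\limsup_s|a_s|^{1/s}$. By
Lemma~\ref{lem:Formula}, $|a_s|=k!\,E_{s\cdot r_0}$ for $s\ge1$, so
$\rho=\Lambda^{r_0}$. If all $|x_i|=1$, each linear factor of $f$ has modulus at
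most $d$. By \eqref{eqn:CT}, this gives $\Lambda\le d^{N/2}$.
\\[5pt]
{\bf Step 1.} We show that $a_s\neq0$ for infinitely many $s$. As $G$ is
symmetric and of degree zero, $0\in\Newt(G)$. By Theorem~\ref{thm:DvdK} there is
an $s_0\ge1$ with $c:=\CT(G^{s_0})\neq0$. Let $p>2(k-1)$ be a prime. Then
\[
G(x)^{s_0p}\equiv G(x_1^p,\ldots,x_k^p)^{s_0}\pmod p.
\]
The exponents of $J$ have entries in $[-2(k-1),2(k-1)]$, so the only one that is
divisible by $p$ is zero. On $T$, the function $J$ is $|\Delta|^2$, and $\Delta$
has $k!$ monomials with coefficients $\pm1$; thus $\CT(J)=k!$. We conclude that
$a_{s_0p}\equiv k!\,c\pmod p$, which is non-zero for all large $p$.

The polynomial $f$ has the factors $d\cdot x_1,\ldots,d\cdot x_k$, so the
integer $a_s$ is divisible by $d^{kr_0s}$. Hence $\Lambda\ge d^k$.
\\[5pt]
{\bf Step 2.} We prove the lower bound in (2). After enlarging $c_k$ to cover
the finitely many $d<4k^2$, we may assume that
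Proposition~\ref{prop:Fibration} applies. Suppose that $\rho<\lambda^{r_0}$. The
series
\[
\Phi(u)=\sum_{s\ge0}a_su^{-s-1}
\]
is holomorphic for $|u|>\rho$, and for large $|u|$ it equals
$\int_TJ\omega/(u-G)$.

Let $\Sigma\subset\C$ be the set of points having no neighborhood over which $G$
is a topologically trivial fibration. This set is finite by Verdier
\cite[Corollaire 5.1]{Verdier}. We claim that $\Phi$ continues analytically
along every path in $\C\setminus\Sigma$ that starts near infinity. Indeed,
suppose that $G$ is trivial over a disc. A point of this disc can be moved
within it by an isotopy with compact support in the disc. Using the
trivialization, we lift this to an isotopy of $\TT$. Thus the groups
$H_{k-1}(\TT\setminus G^{-1}(u),\Z)$ form a local system on
$\C\setminus\Sigma$. We transport the class of $T$ along the path and integrate
the closed form $J\omega/(u-G)$ over it. Locally in $u$, the class is
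represented by a fixed compact cycle, so the integral is holomorphic. This
proves the claim.

Continuation along paths in the region $|u|>\rho$ gives back the series $\Phi$.
By Proposition~\ref{prop:Fibration}, $\Sigma$ does not meet the punctured disc
$0<|u|<\lambda^{r_0}$. The restriction of $\Phi$ to the annulus
$\rho<|u|<\lambda^{r_0}$ therefore continues along every path in this punctured
disc. The annulus carries the fundamental group of the punctured disc, so the
continuation is single-valued. Hence $\Phi$ extends holomorphically to $\C^*$,
and its Laurent series converges there. In particular $a_s\to0$. As the $a_s$
are integers, this contradicts Step~1. Thus $\Lambda\ge\lambda$.
\\[5pt]
{\bf Step 3.} We construct $S$. Put $x_k=1$ and $y=x_1\cdots x_{k-1}$, and
choose $\mu\ge1$ such that $y^\mu G$ and $y^\mu J$ are polynomials. The diagonal
of the rational power series
\[
\frac{t^\mu y^\mu J}{1-t^\mu y^\mu G}\in\Z[[t,x_1,\ldots,x_{k-1}]]
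\]
is $\sum_sa_st^{\mu(s+1)}$. By Lipshitz's theorem \cite{Lipshitz}, this series,
and hence also $\sum_sa_st^s$, satisfies a linear differential equation over
$\Q(t)$.

We now use the following standard result. Suppose that a power series
$\sum_sa_st^s$ with integer coefficients satisfies a linear differential
equation over $\Q(t)$, and has radius of convergence $1/\rho$ with
$0<\rho<\infty$. Then
\[
a_s=\rho^ss^\alpha(\log s)^\beta
\Bigl(\sum_{j=1}^q\kappa_j\zeta_j^{\,s}+o(1)\Bigr),
\]
where $\alpha\in\Q$, $\beta\in\Z_{\ge0}$, $q\ge1$, the $\kappa_j$ are non-zero,
and the $\zeta_j$ are distinct numbers of modulus one. This holds because the
minimal differential equation of a $G$-function has regular singularities with
rational exponents \cite{Andre}, so that singularity analysis
\cite[Chapters VI, VII]{FS} applies; see \cite{Garoufalidis}.

The Vandermonde matrix of the $\zeta_j$ is invertible, and the norm of the
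vector $(\kappa_j\zeta_j^{\,s})_j$ does not depend on $s$. Hence there is a
$c'>0$ such that among any $q$ consecutive values of $s$, at least one has
$|\sum_j\kappa_j\zeta_j^{\,s}|\ge c'$. Let $S$ consist of the numbers
$s\cdot r_0$ for all sufficiently large such $s$. This proves (1).
\\[5pt]
{\bf Step 4.} It remains to prove (3). Put $l=2k$. The usual formula for Chern
numbers on the Grassmannian (see \cite{DM1} or \cite[\S2]{FK2}) gives
\[
C_r=\frac{d^{rN}}{l!\,(2\pi)^{l-1}}\int_{[-\pi,\pi]^{l-1}}\psi(\theta)^r
\prod_{j<j'}|e^{i\theta_j}-e^{i\theta_{j'}}|^2\,
d\theta_1\cdots d\theta_{l-1},
\]
where $\theta_l=0$ and
\[
\psi(\theta)=e^{-i(N/l)\sum_j\theta_j}\prod_{a\in\Z_{\ge0}^l,\ |a|=d}
\Bigl(\sum_j\frac{a_j}{d}\,e^{i\theta_j}\Bigr).
\]
Each factor of the product is the characteristic function of a random basis
vector. By symmetry, the sum of these independent vectors has mean
$(N/l,\ldots,N/l)$. Thus $\log\psi(\theta)=-B(\theta)+O(\|\theta\|^3)$, where
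$2B$ is the covariance form. The factors with $a=(d-1)e_j+e_l$, $j<l$, show that
$B$ is positive definite on the hyperplane $\theta_l=0$, and that
$|\psi(\theta)|<1$ for all $\theta\neq0$ in the domain of integration.
Substituting $\theta/\sqrt r$ for $\theta$ and using dominated convergence, we
find that the integral is asymptotic to
\[
r^{-(l^2-1)/2}\int_{\R^{l-1}}e^{-B(\theta)}
\prod_{j<j'}(\theta_j-\theta_{j'})^2\,d\theta_1\cdots d\theta_{l-1}.
\]
The last integral is positive, so $C_r^{1/r}\to d^N$.
\end{proof}

\end{document}
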